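\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\title{Recognizing Series-Parallel and Graphic Matrices\\ in Deterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Walter showed how to exhaust the series-parallel reductions of a binary or ternary $m$-by-$n$ matrix with $k$ nonzeros in expected $\OO(m+n+k)$ time.
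  We solve two more general problems deterministically and in worst-case $\OO(m+n+k)$ time.
  The first is to decompose a matrix over a fixed finite field into its $3$-connected pieces.
  This yields a maximal sequence of series-parallel reductions and, over every field, a certifying test for being series-parallel.
  The second is the graph realization problem, that is, the recognition of the representation matrices of all graphs.
  This removes the inverse Ackermann factor from the bounds of Fujishige (1980) and of Bixby and Wagner (1988).
\end{abstract}

\section{Introduction}
\label{sec_intro}

Let $A$ be an $m$-by-$n$ matrix over a field $\F$, given by the list of its $k$ nonzeros, and let $s := m+n+k$.
The rows and columns of $A$ are its \emph{elements}.
They index the columns of $[I \mid A]$, whose matroid we denote by $M(A)$; see~\cite{Oxley,Truemper98} for matroid terminology.
An \emph{SP-reduction} removes a row or column that has at most one nonzero or is a scalar multiple of another row or column, respectively.
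A matrix is \emph{series-parallel} if SP-reductions can remove all its elements, and it is \emph{SP-reduced} if it admits no SP-reduction.
Submatrices of series-parallel matrices are series-parallel, so any maximal sequence of SP-reductions decides the property.

In a connected matrix with at least four elements, an SP-reduction is a $2$-sum decomposition in which one part has only three elements.
Finding all SP-reductions is thus a special case of the following task, whose terms are defined in Section~\ref{sec_separations}.

\begin{problem}
  \label{prob_decompose}
  Decompose a given matrix along $2$-separations until all pieces are $3$-connected.
\end{problem}

A \emph{realization} of a binary matrix is a tree whose edges are the rows and in which the support of every column is the edge set of a path.
Matrices that have a realization are called \emph{graphic}.
Adding an edge between the ends of each path gives a graph with cycle matroid $M(A)$, and the binary series-parallel matrices are those for which every block of this graph is series-parallel.
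The second generalization is therefore the \emph{graph realization problem}.

\begin{problem}
  \label{prob_realize}
  Find a realization of a given binary matrix or determine that there is none.
\end{problem}

Walter~\cite{Walter} used randomized hashing to find a maximal sequence of SP-reductions of a binary or ternary matrix in expected $\OO(s)$ time, as well as a minimal non-series-parallel submatrix if there is one.
For binary matrices, more follows from work on graphs.
SP-reductions remove pendant nodes and twins from the bipartite graph of the matrix, which Lanlignel, Raynaud and Thierry~\cite{LRT} do either in linear time or in linear space.
Moreover, the $2$-separations are the splits of that graph.
Hence the linear-time split decomposition of Dahlhaus~\cite{Dahlhaus}, revisited by Charbit, de Montgolfier and Raffinot~\cite{CMR}, solves Problem~\ref{prob_decompose} over $\F_2$.
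Over other fields, the support does not determine the $2$-separations.
Polynomial algorithms are classical~\cite{BixbyC,CunninghamE}, but we know of no linear one, even for $\F_3$.

Problem~\ref{prob_realize} was solved in polynomial time by Tutte~\cite{Tutte}.
The fastest algorithms so far are those of Fujishige~\cite{Fujishige} and of Bixby and Wagner~\cite{BixbyW}; see~\cite{HulstW} for a recent account.
For matrices without zero rows and columns they need $\OO(k \, \alpha(k,m))$ time, where $\alpha$ is the inverse Ackermann function.
This bound is superlinear for sparse matrices, and Walter removed the factor $\alpha$ in the series-parallel case.
Linear bounds are also known for the consecutive ones property~\cite{BoothL} and for perfect phylogeny haplotyping~\cite{DFG}.
Recently, Paul and Rutter~\cite{PaulR} recognized circle graphs in linear time, which by a theorem of de Fraysseix~\cite{Fraysseix} covers the matrices of planar graphs.

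\paragraph{Contribution.}
All our algorithms are deterministic, and all bounds hold in the worst case on a random access machine with words of $\Theta(\log s)$ bits.
First, we solve Problem~\ref{prob_realize} in $\OO(s)$ time (Theorem~\ref{thm_realize}), which removes the factor $\alpha$ for all graphs.
The same bound follows for network matrices (Corollary~\ref{cor_network}).
Second, we solve Problem~\ref{prob_decompose} in $\OO(s)$ time over every fixed finite field (Theorem~\ref{thm_decompose}).
Third, we obtain Walter's results without randomization, the reductions over every fixed finite field and the certifying test over every field (Theorems~\ref{thm_reduce} and~\ref{thm_certify}).
As explained above, the decomposition and the reductions are new only for $\F \neq \F_2$.

Several tools are borrowed.
The description of separations by distance layers is from~\cite{Dahlhaus,CMR}, and we add a scaling that makes it valid over any field.
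Lemma~\ref{lem_forest} adapts Dahlhaus' computation of overlap classes in the form given by Charbit et al.~\cite{Overlap}.
Placing conflicting bridges on opposite sides is Tutte's idea~\cite{Tutte}, and ordering tree edges by the number of paths through them is familiar from haplotyping~\cite{DFG}.
The main new step is to show that each layer of a realization of a $3$-connected matrix can be computed once and for all (Section~\ref{sec_graphic}).
Partial realizations are then never merged during the construction, and no union-find structure is needed.

\paragraph{Outline.}
Section~\ref{sec_decompose} presents the decomposition algorithm, and Section~\ref{sec_sp} applies it to series-parallel matrices.
Section~\ref{sec_graphic} is about graph realization.
Section~\ref{sec_fields} treats arbitrary fields.

\section{Decomposing matrices}
\label{sec_decompose}

In this section $\F$ is a fixed finite field.
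Two sets \emph{overlap} if they intersect and neither contains the other.
We often use radix sort, which sorts words of total length $\OO(s)$ lexicographically in $\OO(s)$ time if every letter is a tuple of $\OO(1)$ integers of magnitude $\OO(s)$~\cite[Section~3.2]{AHU}.

\subsection{Separations}
\label{sec_separations}

Let $E$ be the set of elements.
We put $w(e,f) := w(f,e) := A_{e,f}$ for a row $e$ and a column $f$, and $w := 0$ for all other pairs.
The pairs with $w \neq 0$ are the edges of a bipartite graph $G$ on $E$.
We call $A$ \emph{connected} if $G$ is, and we assume this because components can be treated separately.
For $X \subseteq E$, let $A[X]$ be the submatrix with elements $X$, and let $\lambda(X)$ be the rank of $(w(x,y))_{x \in X, y \in E \setminus X}$.
This is the connectivity function of $M(A)$.
A \emph{$2$-separation} is a partition $(X,Y)$ of $E$ with $|X|,|Y| \geq 2$ and $\lambda(X) = 1$.
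A connected matrix without one is \emph{$3$-connected}.

Given a $2$-separation $(X,Y)$ and adjacent $x \in X$ and $y \in Y$, we may replace $A$ by the \emph{parts} $A[X \cup \{y\}]$ and $A[Y \cup \{x\}]$.
The added elements $y$ and $x$ are called \emph{markers}, and $M(A)$ is the $2$-sum of the matroids of the parts along the markers~\cite[Chapter~8]{Truemper98}.
For each $y' \in Y$, the vector $w(\cdot,y')$ is a multiple of $w(\cdot,y)$ on $X$.
Hence,
\begin{equation}
  \label{eq_lift}
  \text{every $Z \subseteq X$ has the same value $\lambda(Z)$ in $A$ and in $A[X \cup \{y\}]$.}
\end{equation}
So the parts are connected, and a $2$-separation of a part becomes one of $A$ when the marker is replaced by the side it stands for.

Iterating gives a tree whose nodes are submatrices of $A$, called \emph{pieces}, and whose edges are the pairs of markers.
It is a \emph{complete decomposition} if all pieces are $3$-connected.
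Each step adds two elements in total, and parts have at least three elements, so there are fewer than $|E|$ steps.
Each step also replaces an $a$-by-$b$ block of nonzeros by $a+b \leq ab+1$ nonzeros.
Thus the pieces have total size $\OO(s)$.

\subsection{Layers and bridges}

Assume $|E| \geq 4$, fix a row $r$, and let the \emph{layer} $L_h$ consist of the elements at distance $h$ from $r$ in $G$.
Every edge joins two consecutive layers.
For $v \in L_h$ with $h \geq 1$, let $p(v)$ be the first neighbor of $v$ in $L_{h-1}$ with respect to a fixed order of $E$.
We scale the elements, by increasing distance from $r$, such that
\begin{equation}
  \label{eq_scale}
  w(v,p(v)) = 1 \qquad \text{for all } v \neq r.
\end{equation}
This does not affect $\lambda$, and it can be undone in the pieces at the end.

Fix $h \geq 1$.
The \emph{bridges of layer $h$} are the components of $G - (L_0 \cup \dots \cup L_h)$, viewed as sets of elements.
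Each bridge $C$ has a nonempty neighborhood $N(C) \subseteq L_h$.
A set $C \subseteq E$ \emph{distinguishes} $B \subseteq L_h$ if $w(\cdot,x)$ is not constant on $B$ for some $x \in C$.
We will use repeatedly that
\begin{equation}
  \label{eq_meet}
  \text{a bridge $C$ distinguishes every set that meets $N(C)$ but is not contained in $N(C)$.}
\end{equation}
A bridge $C$ is \emph{uniform} if it does not distinguish $N(C)$.
We number the bridges $C_1,\dots,C_t$ by nonincreasing size of $N_j := N(C_j)$, with uniform bridges first in case of ties, and we put $C_0 := L_{h-1}$.
The \emph{conflict graph} $\Gamma_h$ has nodes $0,1,\dots,t$, where $i < j$ are adjacent if $C_i$ distinguishes $N_j$.

\begin{lemma}
  \label{lem_symmetric}
  If $i,j \geq 1$ are adjacent in $\Gamma_h$, then $N_i \cap N_j \neq \varnothing$, $C_i$ distinguishes $N_j$, and $C_j$ distinguishes $N_i$.
\end{lemma}

\begin{proof}
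  Let $i<j$.
  Since $C_i$ distinguishes $N_j$, it has a neighbor in $N_j$.
  If $N_i \not\subseteq N_j$, then $C_j$ distinguishes $N_i$ by~\eqref{eq_meet}.
  Otherwise $N_i = N_j$, so $C_i$ is not uniform.
  By the numbering, $C_j$ is not uniform either.
\end{proof}

A \emph{cluster} is a set $Y \subseteq E \setminus \{r\}$ with $\lambda(Y) = 1$.
Thus $A$ is $3$-connected if and only if every cluster is a singleton or equal to $E \setminus \{r\}$.
The next lemma extends Theorem~4 of~\cite{CMR} to bipartite graphs with weights.

\begin{lemma}
  \label{lem_cluster}
  The clusters are the sets $B \cup \bigcup_{j \in J} C_j$, where $\varnothing \neq B \subseteq L_h$ for some $h \geq 1$, and $J \subseteq \{1,\dots,t\}$ satisfies
  \begin{enumerate}[label=(\alph*),nosep]
  \item $N_j \subseteq B$ for all $j \in J$;
  \item no $C_i$ with $i \in \{0,\dots,t\} \setminus J$ distinguishes $B$.
  \end{enumerate}
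  Every such $J$ is a union of components of $\Gamma_h$.
\end{lemma}

\begin{proof}
  If $Y$ has this form, then only the elements $v \in B$ have neighbors outside $Y$, and they have the same nonzero vector $(w(v,x))_{x \notin Y}$.
  Hence $\lambda(Y) = 1$.

  Conversely, let $Y$ be a cluster and let $B$ consist of its elements that have a neighbor outside $Y$.
  Their vectors $(w(v,x))_{x \notin Y}$ are proportional and thus have the same support $S$.
  Let $h-1$ be the distance from $r$ to $S$.
  Every path from $r$ enters $Y$ by an edge from $S$ to $B$.
  Hence $B \subseteq L_h$, while $Y \setminus B$ lies in later layers.
  As $Y \setminus B$ has no neighbor outside $Y$, it is a union of bridges satisfying~(a).
  All $v \in B$ have the same neighbors in $L_{h-1}$ and hence the same $p(v)$.
  By~\eqref{eq_scale} their vectors are equal, which is~(b).

  Finally, let $i$ be adjacent to $j \in J$.
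  Then $C_i$ distinguishes $N_j \subseteq B$, by definition if $i=0$ and by Lemma~\ref{lem_symmetric} otherwise.
  So~(b) gives $i \in J$.
\end{proof}

A \emph{leader} is the smallest node of a component of $\Gamma_h$ that does not contain $0$.
For a leader $j$, let $Y_j$ be the component of $G[L_h \cup C_j \cup \dots \cup C_t]$ that contains $C_j$.
Let $\LL$ consist of the sets $Y_j$ for all leaders of all layers, the set $E \setminus \{r\}$, and its singletons.

\begin{lemma}
  \label{lem_laminar}
  \begin{enumerate}[label=(\roman*),nosep]
  \item If $j$ is the leader of a component $K$ of $\Gamma_h$, then $Y_j$ is a cluster and $Y_j \cap L_h = \bigcup_{i \in K} N_i$.
  \item No two members of $\LL$ overlap.
  \item If a cluster $Z$ overlaps no member of $\LL$ and $G[Z]$ is connected, then $Z \in \LL$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $B := \bigcup_{i \in K} N_i$.
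  By Lemma~\ref{lem_symmetric}, these sets $N_i$ have a connected intersection graph.
  If some $C_l$ with $l < j$ distinguished $B$, it would therefore distinguish one of them, giving $l \in K$.
  This is impossible since $j = \min K$.

  Next suppose that for some $l \geq j$ the set $N_l$ meets $B$ but is not contained in it.
  Then $l \notin K$.
  Consider $i \in K$ with $N_i \cap N_l \neq \varnothing$.
  By~\eqref{eq_meet}, $C_i$ distinguishes $N_l$.
  Since $i$ and $l$ are not adjacent, we have $i > l$, and $C_l$ does not distinguish $N_i$.
  Hence $N_i \subseteq N_l$, again by~\eqref{eq_meet}.
  These conclusions spread along the intersection graph to all $i \in K$, which contradicts $j \leq l$.
  It follows that $Y_j = B \cup \bigcup_{l \in J} C_l$ for $J := \{ l \geq j : N_l \cap B \neq \varnothing \}$, and that (a) and~(b) hold.

  (ii) The sets $Y_j$ of one layer are components of nested graphs.
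  Moreover, each of them lies inside a single bridge of every earlier layer.

  (iii) Write $Z$ as in Lemma~\ref{lem_cluster}.
  If $J = \varnothing$, then $Z$ is a singleton.
  Otherwise $j := \min J$ is the leader of a component contained in $J$.
  Connectivity gives $Z \subseteq Y_j$, and then (i) and~(a) give $Y_j \cap L_h = B$.
  Suppose that $Y_j \setminus Z$ contains a bridge $C_l$.
  Then $l > j$ and $N_l \subseteq B$, so $N_l = B$ by (b) and~\eqref{eq_meet}.
  If $l$ had a neighbor $i$ in $\Gamma_h$, then $C_i$ would distinguish $B$, giving $i \in J$ and thus $l \in J$.
  So $l$ is isolated and hence a leader.
  But $Y_l$ contains $B$ and $C_l$ and avoids $C_j$, so it overlaps $Z$.
  This contradiction shows $Z = Y_j$.
\end{proof}

\subsection{Data structures}

A conflict graph can have quadratically many edges, so we only store a spanning tree of each component.

\begin{lemma}
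  \label{lem_forest}
  In $\OO(s)$ time one can compute, for all $h \geq 1$, the numbered sets $N_j$, the bridge containing each element of $L_{h+1}$, and a spanning tree of every component of $\Gamma_h$.
\end{lemma}

\begin{proof}
  The bridges of layer $h-1$ correspond to the components of the incidence graph between $L_h$ and the bridges of layer $h$.
  We compute them starting from the last layer.
  A bridge $C$ is uniform if and only if every $x \in C \cap L_{h+1}$ has $|N(C)|$ edges to $L_h$, all of the same weight.
  Thus one radix sort numbers the bridges.
  Here and below, all layers are sorted together.

  For $v \in L_h$, form the word of all triples $(i,x,w(v,x))$ with $x \in C_i$ adjacent to $v$, in increasing order and followed by $(t+1,0,0)$.
  Sort $L_h$ by these words, and let $a_j$ and $b_j$ be the first and last element of $N_j$.
  Let $\tau(j)$ be the least $i$ such that $C_i$ distinguishes $N_j$, or $\infty$ if there is none.
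  For each $i$, the elements with given weights to $C_0 \cup \dots \cup C_i$ form an interval of the sorted layer.
  So $\tau(j)$ is also the least $i$ such that $C_i$ distinguishes $\{a_j,b_j\}$.
  It can be read off at the first position where the words of $a_j$ and $b_j$ differ.
  This position is found by a lowest common ancestor query in the trie of the words, which takes constant time after linear preprocessing~\cite{HarelT}.

  We build a subgraph $\Gamma'$ of $\Gamma_h$, starting with the edges $\{\tau(j),j\}$ for $\tau(j) < j$.
  For $i \geq 1$ and $v \in N_i$, let $j(v,i)$ minimize $\tau(j)$ among all $j > i$ with $v \in N_j$.
  If $j = j(v,i)$ exists and $\tau(j) < i$, we add one more edge.
  If $a_j,b_j \in N_i$, then $C_{\tau(j)}$ distinguishes $N_i$, and we add $\{\tau(j),i\}$.
  Otherwise $C_i$ distinguishes $N_j$ by~\eqref{eq_meet}, and we add $\{i,j\}$.
  In both cases $i$ and $j$ are connected in $\Gamma'$.
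  The indices $j(v,i)$ are found by scanning the word of $v$ backwards.
  The $\OO(s)$ membership questions are answered together by radix sorting them with the pairs $(v,i)$, $v \in N_i$.

  We claim that $i$ and $j$ are connected in $\Gamma'$ whenever $\tau(j) < i < j$ and there is some $v \in N_i \cap N_j$.
  We use downward induction on $i$.
  The index $j' := j(v,i)$ satisfies $\tau(j') \leq \tau(j) < i$ and is thus connected to $i$.
  If $j' \neq j$, then $\tau(j),\tau(j') < i < \min\{j,j'\}$, so $j$ and $j'$ are connected by induction.
  This proves the claim.

  Every edge $\{i,j\}$ of $\Gamma_h$ with $i<j$ has $\tau(j) \leq i$.
  In case of equality it belongs to $\Gamma'$, and otherwise the claim applies by Lemma~\ref{lem_symmetric}.
  Hence $\Gamma'$ and $\Gamma_h$ have the same components, and a search in $\Gamma'$ gives the trees.
\end{proof}

\subsection{Decomposition algorithm}

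We split off the members of $\LL$ from the inside out.
The only $2$-separations left after this come from identical rows or columns.

\bigskip

\begin{algorithm}[H]
  \DontPrintSemicolon
  \KwIn{Connected matrix $A$ over $\F$ with at least four elements}
  \KwOut{Complete decomposition of $A$}
  Choose $r$, compute the layers, establish~\eqref{eq_scale} and apply Lemma~\ref{lem_forest}.\;
  \For{each $h \geq 1$ in decreasing order}{
    \For{each leader $j$ of layer $h$ with $Y_j \neq E \setminus \{r\}$, in decreasing order}{
      Let $Y'$ be the set of remaining elements of $Y_j$, and choose $y \in Y' \cap L_h$.\;
      Split off the piece $A[Y' \cup \{p(y)\}]$, call $p(y)$ its \emph{top}, and delete $Y' \setminus \{y\}$.\label{line_split}\;
    }
  }
  Let the remaining matrix be a piece with top $r$.\label{line_last}\;
  \For{each piece obtained so far}{
    Group its non-top elements into classes of identical rows or columns.\;
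    While it has at least four elements and two of them are in one class, split off these two.\label{line_copies}\;
  }
  \Return{the tree of pieces}
  \caption{Finding a complete decomposition.}
  \label{algo_decompose}
\end{algorithm}

\bigskip

\begin{theorem}
  \label{thm_decompose}
  Over every fixed finite field, Algorithm~\ref{algo_decompose} finds a complete decomposition in $\OO(s)$ time.
\end{theorem}

\begin{proof}
  We begin with correctness.
  Call the maximal proper subsets of $Y \in \LL$ within $\LL$ its \emph{children}.
  They induce connected subgraphs of $G$, and they partition $Y$ if $|Y| \geq 2$.
  When $Y$ is reached, each child has been shrunk to one element $y$, and $p(y)$ lies outside that child.
  In line~\ref{line_split}, at least two elements remain inside $Y_j$, and $r$ and at least one other element remain outside.
  By Lemma~\ref{lem_laminar}(i), the line thus uses a $2$-separation of the current matrix.

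  Let $P$ be the piece created for $Y \in \LL$ in line~\ref{line_split} or~\ref{line_last}.
  Let $Z'$ be the side of a $2$-separation of $P$ that avoids the top.
  We claim that the elements of $Z'$ are identical in $P$.
  By~\eqref{eq_lift}, the union $Z \subsetneq Y$ of the children represented in $Z'$ is a cluster of $A$.
  Each component of $G[Z]$ is again a cluster.
  It is a union of children, so it overlaps no member of $\LL$.
  By Lemma~\ref{lem_laminar}(iii) it belongs to $\LL$, and so it is a single child.
  Hence $p(y) \notin Z$ for all $y \in Z'$, which means that $Z'$ lies in the set $B$ that Lemma~\ref{lem_cluster} gives for $Z$.
  The claim follows from~(b).

  The pieces split off in line~\ref{line_copies} have three elements and are thus $3$-connected.
  If the rest of $P$ had a $2$-separation, it would extend to one of $P$ by~\eqref{eq_lift}.
  By the claim, the loop in line~\ref{line_copies} would not have stopped.

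  We turn to the running time.
  For each bridge we keep a linked list of its remaining elements.
  The lists for layer $h-1$ arise by concatenating those of layer $h$ and the remaining elements of $L_h$.
  Let $j$ be the leader of $K$.
  By the last statement of Lemma~\ref{lem_cluster}, every bridge $C_l \subseteq Y_j$ with $l \notin K$ belongs to a component with a larger leader, so it is already deleted.
  Hence $Y'$ is found by scanning $N_i$ and the list of $C_i$ for $i \in K$.
  Apart from $w(y,p(y))$, each nonzero of the new piece is found in the adjacency list of an element that is being deleted.
  So every adjacency list is scanned once.
  One radix sort finds the classes in all pieces, and each step of line~\ref{line_copies} only scans the copy that it deletes.
\end{proof}

\section{Reducing and certifying series-parallel matrices}
\label{sec_sp}

We use the following theorem of Cunningham and Edmonds~\cite{CunninghamE}; see~\cite[Section~8.3]{Oxley}.
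A connected matroid with at least three elements is the iterated $2$-sum along a unique \emph{canonical tree}.
Its nodes are circuits, cocircuits or $3$-connected matroids with at least three elements each, and no two circuits and no two cocircuits are adjacent.
Every $2$-separation arises either by deleting an edge of this tree, or by deleting a circuit or cocircuit node and distributing its non-marker elements and the resulting subtrees among the two sides.

\begin{theorem}
  \label{thm_reduce}
  Over every fixed finite field, a maximal sequence of SP-reductions can be found in $\OO(s)$ time.
\end{theorem}

\begin{proof}
  We treat each component separately, and we reduce it directly once it has at most three elements.
  A piece with three elements is a circuit if it has two rows and a cocircuit otherwise.
  Merging adjacent circuits and adjacent cocircuits of a complete decomposition thus gives the canonical tree in linear time.

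  Call a circuit or cocircuit node \emph{ready} if it has two non-marker elements $e$ and $f$.
  In a circuit node they are in series in $M(A)$, so one of them, say $e$, is a row.
  This row is a multiple of row $f$ or has its only nonzero in column $f$.
  Removing it is an SP-reduction, and it contracts $e$ in the node.
  Cocircuit nodes are treated dually.
  If only $f$ and one marker are left in the node, we delete the node and put $f$ in the place of the partner marker.
  The result is the canonical tree of the smaller matrix.
  With a queue of ready nodes, each step takes constant time.

  If a connected matrix with at least four elements admits an SP-reduction, then it has a $2$-separation with a side of size two.
  A subtree with $q$ nodes that is cut off by one edge has at least $q+1$ non-marker elements.
  By the description of the $2$-separations above, the two elements therefore lie in one circuit or cocircuit node.
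  So the matrix is SP-reduced when no node is ready.
\end{proof}

Let $\supp(A)$ be the binary matrix with the same nonzero pattern as $A$.
Our certificates are the following matrices:
\begin{enumerate}[label=(F\arabic*),nosep]
\item a matrix whose bipartite graph is a cycle of length at least six;
\item a nonsingular $2$-by-$2$ matrix without zeros;
\item a matrix with support $\left(\begin{smallmatrix} 1&1&0\\ 1&1&1\\ 0&1&1 \end{smallmatrix}\right)$ that has no submatrix of type (F2).
\end{enumerate}
All are SP-reduced.
The graph of a proper submatrix has at most one cycle, and such a cycle belongs to a singular $2$-by-$2$ block.
So these matrices are minimal non-series-parallel.
The search for them below is that of Truemper~\cite{Truemper90} and Walter~\cite{Walter}, which needs no recursion once a $3$-connected piece is known.

\begin{theorem}
  \label{thm_certify}
  Over every field, $\OO(s)$ steps and field operations suffice to find either $m+n$ SP-reductions of $A$ or a minimal non-series-parallel submatrix.
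\end{theorem}

\begin{proof}
  Apply Theorem~\ref{thm_reduce} to $\supp(A)$ over $\F_2$, and replay the reductions on $A$, stored in sorted doubly linked lists.
  When an element is removed as a copy, we check that the two vectors are proportional in $A$ and charge this to the removed nonzeros.
  A failed check yields (F2).

  Suppose that all checks succeed but some elements remain.
  Then the decomposition of $\supp(A)$ has a piece $P$ with at least four elements, as otherwise a leaf of the canonical tree would always be ready.
  In the graph of $P$ all degrees are at least two.
  Grow a path until its last element has a neighbor on the path other than its predecessor.
  The latest such neighbor closes a chordless cycle, which yields (F1) unless it has length four.

  In that case let $Y$ be the set of common neighbors of its two rows, and let $X$ be the set of common neighbors of $Y$.
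  Delete all edges between $X$ and $Y$.
  An $X$-$Y$-path remains, since otherwise the elements reachable from $X$ would form a side of a $2$-separation of $P$.
  A shortest such path forms a chordless cycle with the deleted edge between its ends.
  This yields (F1) unless the path has the form $x,c,e,y$ with $c \notin Y$ and $e \notin X$.
  Then some $x' \in X$ is not adjacent to $c$, and some $y' \in Y$ is not adjacent to $e$.
  The rows $x',x,e$ and columns $y',y,c$ of $A$ form (F3) or contain (F2).
  Each of these searches takes linear time.
\end{proof}

\section{Recognizing graphic matrices}
\label{sec_graphic}

Until Section~\ref{sec_realize_algorithm}, let $A$ be a binary $3$-connected matrix with at least four elements, and let $T$ be a realization of $A$.
We show how to reconstruct $T$ from $A$.
We keep the layers and bridges of Section~\ref{sec_decompose}, so even layers consist of rows and odd layers consist of columns.
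Subtrees of $T$ are identified with their edge sets, and $P_c$ is the path of column $c$.

For even $h$, the rows in $L_0 \cup \dots \cup L_h$ form a subtree $T_h$, because they are linked by the paths of the columns in these layers.
We will construct $T_h$ from $T_{h-2}$ in $\OO(s_h)$ time, where $s_h$ is the number of edges of $G$ with an end in $L_{h-1} \cup L_h \cup L_{h+1}$.
The output of Lemma~\ref{lem_forest} is assumed to be available.

\subsection{Feet of bridges}

Let $\ell$ be odd and $c \in L_\ell$.
Then $Q_c := P_c \cap T_{\ell-1} = P_c \cap L_{\ell-1}$ is a nonempty path.
The rest of $P_c$ lies in $L_{\ell+1}$ and consists of two possibly empty \emph{tails}, one at each end of $Q_c$.

A bridge $D$ of layer $\ell$ contains all rows of each of its columns.
Its rows thus form a subtree of $T$, which shares no edge with $T_{\ell-1}$.
The node of $T_{\ell-1}$ nearest to this subtree is the \emph{foot} $\varphi(D)$.
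For every $c \in N(D)$, the foot is an end of $Q_c$, and $P_c \cap D$ is a nonempty subpath of the tail at that end.

\begin{lemma}
  \label{lem_opposite}
  If each of two different bridges $D,D'$ of an odd layer distinguishes the neighborhood of the other, then $\varphi(D) \neq \varphi(D')$.
\end{lemma}

\begin{proof}
  The bridges have a common neighbor $c \in L_\ell$.
  Suppose that both have the foot $v$.
  Then $P_c \cap D$ and $P_c \cap D'$ lie on the same tail, and we may assume that $P_c \cap D$ is closer to $v$.
  So the path $W$ from $v$ to the subtree of $D'$ contains an edge of $D$.
  For every $d \in N(D')$, the path $P_d$ contains $W$, preceded by an edge of $T_{\ell-1}$ and followed by an edge of $D'$.
  Since $P_d \cap D$ is a path, it equals $W \cap D$.
  This set does not depend on $d$, so $D$ does not distinguish $N(D')$, a contradiction.
\end{proof}

\begin{lemma}
  \label{lem_feet}
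  Let $h \geq 2$ be even.
  Given $T_{h-2}$, the feet of all bridges of layer $h-1$ can be computed in $\OO(s_h)$ time.
  For $h=2$ this holds up to exchanging the two ends of $r$.
\end{lemma}

\begin{proof}
  We find the ends of $Q_c$ for all $c \in L_{h-1}$ by counting degrees.
  Let $h \geq 4$.
  A leader in layer $h-1$ would give a $2$-separation by Lemma~\ref{lem_laminar}(i), so $\Gamma_{h-1}$ is connected.
  Root its spanning tree at $0$.
  If $j$ is a child of $0$, then the paths $Q_c$ with $c \in N_j$ are not all equal, and $\varphi(C_j)$ is their only common end.
  If $j$ is a child of $i \geq 1$, choose $c \in N_i \cap N_j$.
  By Lemmas~\ref{lem_symmetric} and~\ref{lem_opposite}, $\varphi(C_j)$ is the end of $Q_c$ other than $\varphi(C_i)$.
  To find these columns, we mark $N_i$ once and scan $N_j$ for each child $j$.

  In $\Gamma_1$ the node $0$ is isolated.
  Every leader $j$ has $Y_j = E \setminus \{r\}$ and thus $j=1$, so the other nodes form one component.
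  We choose an end of $r$ as $\varphi(C_1)$ and proceed from the root $1$ in the same way.
\end{proof}

\subsection{Segments}

Let $h \geq 2$ be even.
For a row $e \in L_h$, let $U(e) \neq \varnothing$ be its set of neighbors in $L_{h-1}$, and let $\varphi(e)$ be the foot of the bridge of layer $h-1$ that contains it.
A \emph{segment} is a maximal set of rows of $L_h$ with the same pair $(U(e),\varphi(e))$.

\begin{lemma}
  \label{lem_segments}
  Every segment is a path whose inner nodes have degree two in $T_h$.
  Given $T_{h-2}$ and the feet from Lemma~\ref{lem_feet}, one can compute $T_h$, up to the order of the edges within each segment, in $\OO(s_h)$ time.
\end{lemma}

\begin{proof}
  If $e,f \in L_h$ and $e$ lies on the path from $T_{h-2}$ to $f$, then $U(f) \subseteq U(e)$ and $\varphi(e) = \varphi(f)$.
  A segment is contained in every tail that meets it, and the sets $U(e)$ decrease along the tail.
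  So the segment is a subpath.
  Suppose that consecutive edges $e,f$ of a segment share a node with a third edge $g$ of $T_h$.
  Then $U(g) \subseteq U(e) = U(f)$, and the path of a column in $U(g)$ has three edges at one node, which is impossible.

  The values $\varphi(e)$ divide $P_c \cap L_h$ into its two tails for every $c \in L_{h-1}$.
  We bucket sort all tails together by decreasing $|U(e)|$.
  The runs of equal value are the segments of a tail, in their correct order.
  The first one starts at the foot, and every other one starts where its predecessor ends.
\end{proof}

It remains to order each segment.
The information for this comes from the bridges of layer $h$, which have not been realized yet.
The next lemma extracts it without realizing them.
An \emph{attachment} of a bridge $C$ of layer $h$ is an end of a path $Q_c$ with $c \in C \cap L_{h+1}$.

\begin{lemma}
  \label{lem_counts}
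  For every bridge $C$ of layer $h$, the set $N(C)$ is a subtree of $T_h$.
  Without knowing $T_h$, one can compute in $\OO(s_h)$ total time functions $\mu_C \colon N(C) \to \{0,\dots,2|L_{h+1}|\}$ with the following property.
  If $N(C)$ is directed away from a suitable leaf $\rho_C$, and edge $e$ enters a node that edge $f$ leaves, then $\mu_C(e) \geq \mu_C(f)$.
  The inequality is strict if that node is an attachment of $C$.
\end{lemma}

\begin{proof}
  Go through the bridges $D$ of layer $h+1$ by nonincreasing $|N(D)|$, and \emph{select} $D$ unless $N(D)$ is contained in the neighborhood of a bridge selected earlier.
  Two selected bridges with a common neighbor $c$ have overlapping neighborhoods.
  By~\eqref{eq_meet} and Lemma~\ref{lem_opposite}, their feet are the two different ends of $Q_c$.
  So every column is adjacent to at most two selected bridges, which we record at the column.
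  When $D$ is considered, any one column of $N(D)$ leaves at most two candidates for containment, and these are tested in $\OO(|N(D)|)$ time.

  Define a multigraph $H$ with edge set $L_{h+1}$.
  The ends of edge $c$ are the selected bridges adjacent to $c$, completed by new nodes of degree one if there are fewer than two.
  The map $\varphi$ extends to the new nodes such that the ends of each edge $c$ are mapped to the two ends of $Q_c$.
  The algorithm knows $H$, although it does not know $\varphi$.
  Every $N(D)$ lies in the neighborhood of a selected bridge.
  Hence the components of $H$ have the edge sets $C \cap L_{h+1}$, where $C$ ranges over the bridges of layer $h$.

  Fix $C$ and take a closed walk $x_0,c_1,x_1,\dots,c_q,x_q = x_0$ that traverses every edge of its component twice.
  The nodes $\varphi(x_i)$ are the attachments of $C$, and $N(C) = \bigcup_i Q_{c_i}$ is the smallest subtree containing them.
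  The path in $T$ from $\varphi(x_0)$ to $\varphi(x_i)$ is the symmetric difference
  \[
    W_i := Q_{c_1} \mathbin{\triangle} \dots \mathbin{\triangle} Q_{c_i}.
  \]
  We maintain $W_i$ and its size in an array, spending $\OO(|Q_{c_i}|)$ time in step $i$.
  The array is empty again at the end.
  If $|W_i|$ is maximum, then $\rho_C := \varphi(x_i)$ is a leaf of $N(C)$, since all leaves are attachments.

  Now run through the closed walk once more, starting at this $x_i$.
  Let $\mu_C(e)$ be the number of steps after which $e$ belongs to the maintained set.
  It is computed by adding up the differences between the times at which $e$ leaves and enters the set.
  Then $\mu_C(e)$ counts the visits to attachments that $e$ separates from $\rho_C$.
  If $e$ enters a node $v$ that $f$ leaves, then every visit counted for $f$ is counted for $e$, while visits to $v$ are counted only for $e$.
\end{proof}

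Let $Z$ be a segment with end nodes $z^-$ and $z^+$.
The \emph{true order} of $\hat Z := Z \cup \{z^-,z^+\}$ lists $z^-$, then the edges along $Z$, and then $z^+$.
Let $C$ be a bridge of layer $h$ such that $N(C)$ meets $Z$.
Its \emph{trace} on $\hat Z$ consists of $N(C) \cap Z$ and of each $z \in \{z^-,z^+\}$ for which $N(C)$ meets another segment with end $z$.
An edge $e$ of the trace gets the value $\mu_C(e)$.
An end $z$ in the trace gets the largest value that $\mu_C$ takes on the other segments with end $z$.
Let $S_1,\dots,S_q$ be the classes of equal value in the trace, sorted by value.
The family $\FF_Z$ consists of $Z \cup \{z^-\}$, $Z \cup \{z^+\}$ and, for all such $C$, all sets $S_i$ and $S_i \cup S_{i+1}$.

Call an order of $\hat Z$ \emph{admissible} if every member of $\FF_Z$ is an interval.
We use the theorem of Booth and Lueker~\cite{BoothL}: if a set family has admissible orders, then they are the leaf orders of a PQ-tree, which can be computed in time linear in the size of the ground set and the total size of the family.
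A PQ-tree is a rooted tree whose inner nodes have at least two children.
The children of a P-node may be permuted arbitrarily, and those of a Q-node may only be reversed.

\begin{lemma}
  \label{lem_order}
  The true order and its reverse are exactly the admissible orders of $\hat Z$.
\end{lemma}

\begin{proof}
  We first show that the true order is admissible.
  Since $N(C)$ is a subtree, its trace is an interval.
  The inner nodes of the path $N(C) \cap Z$ have degree two in $N(C)$, so the path is directed consistently away from the leaf $\rho_C$.
  By Lemma~\ref{lem_counts}, its values are nonincreasing.
  If an end $z$ in the trace is the last node of this path, then all edges that define its value come after the path.
  So its value is at most that of the last edge.
  If $z$ is the first node, then it has degree at least two in $N(C)$ and differs from $\rho_C$.
  So an edge of another segment enters $z$, and the value of $z$ is at least that of the first edge.
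  Thus the values are monotone along the trace, and all sets $S_i$ and $S_i \cup S_{i+1}$ are intervals.

  Suppose that the PQ-tree of $\FF_Z$ has an inner node other than the root, and let $B$ be the set of leaves below it.
  Then $2 \leq |B| < |\hat Z|$, the set $B$ is an interval of the true order, and reversing this interval gives an admissible order.
  The reversal would destroy any interval that overlaps $B$.
  So $B$ overlaps no member of $\FF_Z$.
  The members $Z \cup \{z^-\}$ and $Z \cup \{z^+\}$ force $B \subseteq Z$.

  Let $C$ be a bridge of layer $h$ that distinguishes $B$.
  Then some $Q_c$ with $c \in C \cap L_{h+1}$ contains exactly one of two consecutive edges of $B$.
  Their common node has degree two in $T_h$, so it is an attachment of $C$.
  By Lemma~\ref{lem_counts}, $B$ thus meets two of the classes $S_i$.
  As $B$ overlaps no class, it contains every class that it meets.
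  If $B$ contained exactly one of $S_i$ and $S_{i+1}$, it would overlap their union.
  Hence $B$ contains the whole trace.
  In particular, the trace contains neither $z^-$ nor $z^+$, so the subtree $N(C)$ does not leave $Z$.
  We obtain $N(C) \subseteq B$.

  By the definition of a segment, $L_{h-1}$ does not distinguish $B$.
  By Lemma~\ref{lem_cluster}, $B$ together with all bridges that distinguish it is therefore a cluster.
  This cluster has at least two elements and avoids $L_0 \cup L_1$, contradicting $3$-connectivity.
  So the root is the only inner node.
  It is a Q-node because no admissible order has $z^+$ between $z^-$ and an edge.
\end{proof}

\subsection{Realization algorithm}
\label{sec_realize_algorithm}

The algorithm proceeds as if its input were graphic and verifies the outcome at the end.

\bigskip

\begin{algorithm}[H]
  \DontPrintSemicolon
  \KwIn{Binary $3$-connected matrix $A$ with at least four elements}
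  \KwOut{A realization of $A$, or ``$A$ is not graphic''}
  Choose a row $r$, compute the layers, apply Lemma~\ref{lem_forest}, and let $T_0$ be the single edge $r$.\;
  \For{$h = 2,4,\dots$ as long as $L_h \neq \varnothing$}{
    Compute the feet of the bridges of layer $h-1$ (Lemma~\ref{lem_feet}).\;
    Compute the segments of $L_h$ and their end nodes (Lemma~\ref{lem_segments}).\;
    Compute $\mu_C$ for all bridges $C$ of layer $h$ (Lemma~\ref{lem_counts}).\;
    Build $\FF_Z$ for every segment $Z$.\label{line_families}\;
    Obtain $T_h$ by arranging every segment $Z$ in an admissible order that starts with $z^-$.\label{line_order}\;
  }
  \lIf{the last tree is a realization of $A$}{\Return{this tree}}
  \lElse{\Return{``$A$ is not graphic''}}
  \caption{Realizing a $3$-connected matrix.}
  \label{algo_realize}
\end{algorithm}

\bigskip

\begin{theorem}
  \label{thm_realize}
  For every binary $m$-by-$n$ matrix with $k$ nonzeros, one can find a realization or determine that there is none in deterministic $\OO(m+n+k)$ time.
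\end{theorem}

\begin{proof}
  First consider Algorithm~\ref{algo_realize} on an input that has a realization $T$.
  By Lemmas~\ref{lem_feet}, \ref{lem_segments} and~\ref{lem_order} and induction on $h$, the tree built in line~\ref{line_order} is the subtree $T_h$ of $T$, up to the names of its nodes.
  So the algorithm returns $T$.

  For line~\ref{line_families}, we group each set $N(C)$ by segments and compute the maximum of $\mu_C$ on each group.
  At every end of these segments we record the two largest maxima, together with their segments.
  This gives all traces of $C$ with their values in $\OO(|N(C)|)$ time, and one bucket sort per layer gives the classes.
  Each trace contributes at most three times its size to $\FF_Z$.
  So the families have total size $\OO(s_h)$, and line~\ref{line_order} takes $\OO(s_h)$ time by~\cite{BoothL}.
  The other lines of the loop obey the same bound by the lemmas cited there, and $\sum_h s_h = \OO(k)$.
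  The final test is linear as well, because a nonempty set of $q$ edges of a tree is a path if and only if it covers $q+1$ nodes, none of them more than twice.

  On graphic inputs the algorithm thus stops within $\gamma s$ steps for an absolute constant $\gamma$.
  On an arbitrary input we run it with this step limit, and we answer ``not graphic'' if the limit is exceeded or an instruction cannot be carried out.
  This answer is then correct, and a positive answer is correct because of the final test.

  Now let $A$ be connected.
  We compute a complete decomposition by Theorem~\ref{thm_decompose}.
  Matrices with at most three elements are realized directly, and the other pieces are passed to Algorithm~\ref{algo_realize}.
  This takes $\OO(s)$ time in total.
  Pieces are submatrices of $A$, and submatrices of graphic matrices are graphic.
  So $A$ is not graphic if some piece is not.
  Otherwise we turn each realization into a graph by adding its column edges.
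  For every pair of markers we identify the two edges, in either direction, and delete them.
  All resulting identifications of nodes are carried out at once by computing connected components.
  This operation realizes the $2$-sum~\cite[Section~7.1]{Oxley}, so the resulting graph has the cycle matroid $M(A)$.
  The rows form a spanning tree of it, which is a realization of $A$.

  Finally, realizations of the components of a disconnected matrix are joined at one node.
\end{proof}

\section{Extension to arbitrary fields}
\label{sec_fields}

Theorem~\ref{thm_certify} already holds over every field.
We now discuss the other results, counting each field operation as one step.

\paragraph{Decomposition.}
Finiteness of $\F$ was used only to radix sort the scaled entries.
Over an ordered field we can first replace these by their ranks, so Theorems~\ref{thm_decompose} and~\ref{thm_reduce} hold with the bound $\OO(s + k \log k)$.
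Over $\mathbb{R}$ the logarithm cannot be avoided by algebraic computation trees.
Indeed, for $n \geq 2$ and positive $a_1,\dots,a_n$, the matrix with columns $(1,a_i)^{\intercal}$ is $3$-connected and SP-reduced if the $a_i$ are distinct, and it is neither of the two otherwise.
Testing distinctness needs $\Omega(n \log n)$ steps~\cite{BenOr}.

\paragraph{Network matrices.}
Orient the edges and the paths of a realization, and give each nonzero the sign $+1$ or $-1$ according to whether the path and the edge agree in direction.
The resulting matrices are the \emph{network matrices}.
Each of them represents the cycle matroid of its graph over every field.
The standard reduction to graph realization now runs in linear time.

\begin{corollary}
  \label{cor_network}
  Over every field, one can decide in $\OO(s)$ steps whether $M(A)$ is graphic.
  Network matrices can be recognized in $\OO(s)$ time.
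\end{corollary}

\begin{proof}
  The matrix $\supp(A)$ records the fundamental circuits of $M(A)$.
  If it has no realization, then $M(A)$ is not graphic.
  Otherwise Theorem~\ref{thm_realize} yields a network matrix $A'$ with the same support.
  A binary matroid is determined by its fundamental circuits, so $M(A)$ is graphic if and only if $M(A) = M(A')$.
  Two standard representations of a binary matroid over the same field and for the same basis differ only by scaling rows and columns~\cite{BrylawskiL}; see~\cite[Section~6.6]{Oxley}.
  It thus suffices to scale both matrices to have ones on a spanning forest of $G$ and to compare them.
  For a rational matrix with entries in $\{-1,0,+1\}$, all scaling factors can be taken as $\pm 1$, and these only change orientations.
\end{proof}

\section{Conclusion}
\label{sec_conclusion}

Linear time suffices, without randomization, to decompose a matrix over a fixed finite field along all its $2$-separations, and to recognize the representation matrices of all graphs.
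In particular, the $2$-sum decompositions and the tests for network matrices and their transposes, which are used in decomposition-based tests for total unimodularity~\cite{Truemper90}, each take linear time.
Our results do not speed up the search for $3$-separations in those tests.

We have not implemented the algorithms and make no claim about their speed in practice.
Moreover, Theorem~\ref{thm_realize} certifies only positive answers.
We leave open whether a minimal non-graphic submatrix can be found in linear time.

\end{document}
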